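# Ergodic limits of tame families of nonexpansive operators and the convergence of under-relaxed cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbits of a nonexpansive operator with fixed points converge in the mean, but in general no formula gives the fixed point that they select. We prove that, in Euclidean spaces, this point is nonetheless determined to any prescribed accuracy by finitely many first-order statements about the operator. As a result, ergodic limits converge along every semialgebraic, or more generally o-minimal, curve of nonexpansive or maximally monotone operators whose equilibria do not escape to infinity. In particular, the extension of De Pierro's conjecture from projectors to arbitrary nonexpansive operators holds for all such tame operators, under a necessary boundedness condition.

## 1 Introduction

When an iteration has many fixed points, the one it reaches depends on the whole orbit. Passing to the limit in a parameter of the iteration is then a singular perturbation problem on an infinite time interval. The instance which motivates this paper is the following.

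**Assumption 1.1.** $D$ is a nonempty closed convex subset of the Euclidean space $\mathbb R^n$, $m\geqslant2$, and $T_1,\dots,T_m$ are nonexpansive self-maps of $D$. We put
$$
T=\frac1m\sum_{i=1}^mT_i\quad\text{and}\quad(\forall\varepsilon\in\,]0,1[)\;\;R^\varepsilon=\big(\mathrm{Id}+\varepsilon(T_m-\mathrm{Id})\big)\circ\cdots\circ\big(\mathrm{Id}+\varepsilon(T_1-\mathrm{Id})\big).\tag{1.1}
$$

Fix $y_0\in D$, set $y_0^\varepsilon=y_0$, and iterate
$$
(\forall k\in\mathbb N)(\forall i\in\{1,\dots,m\})\quad y^\varepsilon_{km+i}=\big(\mathrm{Id}+\varepsilon(T_i-\mathrm{Id})\big)y^\varepsilon_{km+i-1}.\tag{1.2}
$$
If $\operatorname{Fix}R^\varepsilon\neq\varnothing$, then $(y^\varepsilon_{km+1},\dots,y^\varepsilon_{km+m})$ converges to a *limit cycle* $(x_1^\varepsilon,\dots,x_m^\varepsilon)$ [5, Theorem 5.22]. For projectors onto three or more convex sets, the unrelaxed cycles obey no variational principle [3]. De Pierro [15] conjectured that the under-relaxed ones converge, as $\varepsilon\to0$, to a least-squares solution, that is, to a point of $\operatorname{Fix}T$. Affine cases are treated in [11, 6].

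Baillon, Combettes, and Cominetti [4] raised the question for arbitrary nonexpansive operators. They showed that bounded families of cycles cluster only in $\operatorname{Fix}T$. They obtained convergence under further hypotheses, for instance when $\operatorname{Fix}T$ is a singleton, or when each of its points is a limit of cycles. Cominetti, Roshchina, and Williamson [13] then disproved the conjecture with three compact convex sets in $\mathbb R^3$. One of these sets has infinitely many facets arranged in a zigzag, so the oscillation is built into the data. This leaves open whether the dynamics can create oscillations out of data that have none.

We treat this as a case of a general question. Let $F$ be a nonexpansive self-map of a closed convex set, with $\operatorname{Fix}F\neq\varnothing$. By Baillon's theorem [1], the *ergodic limit*
$$
Q_Fy=\lim_{k\to+\infty}\frac1k\sum_{j=0}^{k-1}F^jy\tag{1.3}
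$$
exists and lies in $\operatorname{Fix}F$. It is the limit of the orbit whenever the latter converges, so that $x_m^\varepsilon=Q_{R^\varepsilon}y_0$. How does $Q_F$ depend on $F$?

For affine operators, $Q_F$ is the projector onto $\operatorname{Fix}F$, and the question belongs to linear algebra. In the nonlinear case, tame geometry has been applied to escape rates of nonexpansive operators [8, 9], which can be read off a single discounted fixed point equation. This route is not available for (1.3). Even for a semialgebraic family on the real line, the ergodic limit may be definable in no o-minimal structure (Example 3.4). Nor is there a uniform bound on the lengths of orbits: with two polynomial operators, those of (1.2) can wind more and more as $\varepsilon\to0$ (Example 3.7).

In Section 2 we prove our main result, Theorem 2.1. It asserts that finitely many first-order properties of $F$ determine the ergodic limit up to a given error, uniformly over all nonexpansive operators on $\mathbb R^n$. No tameness is assumed there. In Section 3 we deduce that ergodic limits converge along o-minimal families, in discrete and in continuous time. We then show in Theorem 3.6 that, for definable nonexpansive operators, the limit cycles of (1.2) converge to a fixed point of $T$ if and only if some sequence of cycles with $\varepsilon\to0$ is bounded.

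The proof borrows several classical ideas: the isometric action of contraction semigroups on limit sets [14], Bénilan's doubling of the time variable [7], Moreau's length estimate for sequences that are Fejér monotone with respect to a ball [20], and the description of trajectories by moments of occupation measures [19].

**Notation.** $B$ is the closed unit ball of $\mathbb R^n$. The distance function of a set $C$ is $d_C$ and, if $C$ is closed and convex, its projector is $P_C$. The resolvent of $A$ is $J_A=(\mathrm{Id}+A)^{-1}$. A *structure* is an expansion of the ordered field $\mathbb R$, and *definable* means first-order definable in it with real parameters. A structure is *o-minimal* if its definable subsets of $\mathbb R$ are finite unions of points and intervals. Definable functions of one variable then have one-sided limits in $[-\infty,+\infty]$. The semialgebraic sets form an o-minimal structure, and there is one which also contains the exponential and all restricted analytic functions [16, 17].

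## 2 First-order approximation of ergodic limits

Let $\mathcal L$ be the language of ordered rings with $n$ additional $n$-ary function symbols. Interpreting these as the components of a map $F\colon\mathbb R^n\to\mathbb R^n$ gives an $\mathcal L$-structure $(\mathbb R,F)$. A sentence of $\mathcal L$ may quantify over real numbers, but not over integers or sequences.

**Theorem 2.1.** *Let $n\geqslant1$ and $\tau>0$. There is a finite set $\Theta$ of $\mathcal L$-sentences with the following property. If two nonexpansive operators $F,F'\colon\mathbb R^n\to B$ satisfy the same sentences of $\Theta$, then $\|Q_F0-Q_{F'}0\|\leqslant\tau$.*

The proof occupies the rest of this section. We shall use the known formula
$$
Q_Fy=\lim_{k\to+\infty}P_{\operatorname{Fix}F}F^ky.\tag{2.1}
$$
Indeed, $z_k=P_{\operatorname{Fix}F}F^ky$ converges to some $z$ [5, Proposition 5.7], and averaging the inequalities $\langle Q_Fy-z_k\mid F^ky-z_k\rangle\leqslant0$ gives $Q_Fy=z$.

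### 2.1 Reduction to a uniqueness problem

Suppose that Theorem 2.1 fails, and enumerate the sentences of $\mathcal L$. For each $i\in\mathbb N$ there are nonexpansive operators $F_i,F_i'\colon\mathbb R^n\to B$ which agree on the first $i$ sentences and satisfy $\|Q_{F_i}0-Q_{F_i'}0\|>\tau$. By Łoś's theorem, the ultraproducts of $(\mathbb R,F_i)$ and of $(\mathbb R,F'_i)$ along a free ultrafilter on $\mathbb N$ are elementarily equivalent.

The Keisler–Shelah theorem [12, Theorem 6.1.15] states that elementarily equivalent structures have isomorphic ultrapowers along a common ultrafilter. Here these ultrapowers are ultraproducts of the original structures along a product ultrafilter, which is countably incomplete. We therefore obtain a countably saturated nonstandard extension ${}^*\mathbb R$, two internal nonexpansive operators $F,F'\colon{}^*\mathbb R^n\to{}^*B$, and an automorphism $\sigma$ of the ordered field ${}^*\mathbb R$ such that
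$$
\sigma\circ F=F'\circ\sigma\quad\text{and}\quad\|Q_F0-Q_{F'}0\|>\tau,\tag{2.2}
$$
where $\sigma$ acts on vectors coordinatewise. We shall show that this is impossible. The difficulty is that $\sigma$ need not preserve ${}^*\mathbb N$, so that (2.2) says nothing directly about infinite iterates.

We use elementary nonstandard analysis, as in [18]. The standard part is denoted by $\operatorname{st}$, and $a\approx b$ means that $a-b$ is infinitesimal. Standard functions are identified with their extensions. Since $\sigma$ preserves the order and fixes $\mathbb Q$,
$$
\sigma a\approx a\quad\text{for every finite }a.\tag{2.3}
$$
In this section $k,l,\ell$ range over ${}^*\mathbb N$, the number $\delta$ is always standard, and $\mathbb T$ is the set of positive infinite elements of ${}^*\mathbb R$. For $t\in\mathbb T$, we write $a\ll t$ if $a/t\approx0$. For $s,t\in\mathbb T$, we write $s\asymp t$ if neither $s\ll t$ nor $t\ll s$. A pair $u<v$ in $\mathbb T$ is *long* if $v-u\not\ll v$. An *interval* of $\mathbb T$ is any order-convex subset, internal or not.

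### 2.2 The time scales of an orbit

This subsection concerns $F$ alone. Define
$$
S_k\colon B\to B\colon a\mapsto\operatorname{st}F^ka,\qquad x_k=S_k0,\qquad x_t=x_{\lfloor t\rfloor}.
$$
The maps $S_k$ are nonexpansive, $F^ka\approx S_k(\operatorname{st}a)$ for $a\in{}^*B$, and $S_{k+l}=S_kS_l$. Our first lemma says that the motions which are fast compared with $t$ form a compact group, and that only finitely many groups occur.

**Lemma 2.2.** *For $t\in\mathbb T$, set $K_t=\bigcap_{k\ll t}S_k(B)$ and $E_t=\operatorname{aff}K_t$. Then the following hold.*

1. *$K_t$ is compact and convex, and $K_t=S_{k_t}(B)$ for some $k_t\ll t$. In particular, $x_k\in K_t$ for every $k\geqslant k_t$.*
2. *Every $S_k$ with $k\ll t$ maps $K_t$ onto itself, and agrees there with a unique affine isometry of $E_t$. These isometries form a compact group $G_t$.*
3. *$\mathbb T$ is the disjoint union of finitely many intervals, each a union of $\asymp$-classes, on which $(E_t,G_t)$ is constant. We call them the regimes of $F$.*

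*Proof.* The set $\Sigma=\{S_k\mid k\ll t\}$ is a commutative semigroup. It is closed under uniform limits. Indeed, if $S$ lies in its closure, the countably many internal conditions
$$
k\leqslant t/j,\qquad\sup_{a\in{}^*B}\|F^ka-Sa\|\leqslant1/j\qquad(j=1,2,\dots)
$$
are finitely satisfiable, so by saturation they have a common solution. By the Arzelà–Ascoli theorem, $\Sigma$ is compact.

A compact commutative topological semigroup has a smallest ideal, and this ideal is a compact group [21]. Let $e=S_{k_t}$ be its identity, so that the group is $e\Sigma$. The set $e(B)=\operatorname{Fix}e$ is compact and convex, and it is invariant under $\Sigma$. On it, $\Sigma$ acts through $e\Sigma$, hence by nonexpansive bijections with nonexpansive inverses. In particular $e(B)\subset S_k(B)$ for all $k\ll t$, whence $e(B)=K_t$. An isometry of a Euclidean set onto itself extends uniquely to an affine isometry of its affine hull. This proves 1 and 2.

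The objects just defined depend only on the $\asymp$-class of $t$. Let $t\leqslant t'$. Then $K_{t'}\subset K_t$ and $E_{t'}\subset E_t$. If $E_{t'}=E_t$, uniqueness of the extensions gives $G_t\subset G_{t'}$. These are compact Lie groups of bounded dimension. Hence the level sets of $t\mapsto(\dim E_t,\dim G_t)$ are finitely many intervals. It remains to show that $G_{t'}\subset G_t$ when $t\leqslant t'$ lie in the same level set.

In that case the two groups have the same identity component $G^0$, which has finite index in $G_{t'}$. For $k\ll t'$, let $g_k\in G_{t'}$ be induced by $S_k$. Choose a standard integer $q\geqslant1$ such that $g_q=g_1^q\in G^0$. Choose $\delta>0$ smaller than the uniform distance on $K_{t'}$ between $G^0$ and $G_{t'}\smallsetminus G^0$.

For $k\ll t'$, the property $g_{qk}\in G^0$ is equivalent to an internal one, namely that $F^{qk}$ is within $\delta$ of an element of ${}^*G^0$, uniformly on ${}^*K_{t'}$. It holds for $k=0$ and passes from $k$ to $k+1$. By internal induction up to an arbitrary $k_0\ll t'$, it holds for all $k\ll t'$. Thus $G_{t'}=\bigcup_{0\leqslant j<q}g_1^jG^0\subset G_t$. $\square$

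To each $t\in\mathbb T$ we attach the compact set
$$
O_t=G_tx_t=\{x_k\mid k-t\ll t\}\tag{2.4}
$$
and the unique $G_t$-invariant probability measure $\nu_t$ on it. The support of $\nu_t$ is $O_t$, and
$$
s-t\ll t\quad\Rightarrow\quad\nu_s=\nu_t.\tag{2.5}
$$
Fix a standard integer $N\geqslant1$, and let $\chi(a)$ be the vector of all monomials of degree at most $2N$ in the coordinates of $a$. For $t,u,v\in\mathbb T$ with $v-u\in\mathbb T$, set
$$
p(t)=\int\chi\,d\nu_t\quad\text{and}\quad\bar p(u,v)=\operatorname{st}\bigg(\frac1{v-u}\sum_{u\leqslant k<v}\chi(F^k0)\bigg).\tag{2.6}
$$

**Lemma 2.3.** *Let $t\in\mathbb T$, let $u<v$ lie in the same regime, and let $\delta>0$. Then the following hold.*

1. *There is an infinite $\ell\ll t$ such that $\bar p(t,t+\ell)=p(t)$.*
2. *The function $r\mapsto p(rt)$ is continuous on $]0,+\infty[$. For real numbers $0<a<b$, we have $\bar p(at,bt)=(b-a)^{-1}\int_a^bp(rt)\,dr$.*
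3. *If $(u,v)$ is long and $\|p-p(u)\|\leqslant\delta$ on $[u,v]$, then $\|\bar p(u,v)-p(u)\|\leqslant\delta$.*
4. *There is $w\in\,]u,v]$ such that $\|p-p(u)\|\leqslant\delta$ on $[u,w]$, and either $w=v$ or $\|p(w)-p(u)\|=\delta$.*
5. *$p$ has bounded variation on $\{s\mid u\leqslant s\ll v\}$.*

*Proof.* For $s,s'\in\mathbb T$ with $s'-s\in\mathbb T$, define a probability measure $\mu_{s,s'}$ on $B$ by
$$
(\forall f\in C(B))\quad\int f\,d\mu_{s,s'}=\operatorname{st}\bigg(\frac1{s'-s}\sum_{s\leqslant k<s'}f(F^k0)\bigg).
$$
It is invariant under $S_l$ whenever $l\ll s'-s$, because a shift by $l$ changes an infinitesimal proportion of the terms.

1: Choose a sequence of indices $l_j\ll t$ which induce a dense subset of $G_t$. By saturation, there is $\ell$ such that $j(l_j+1)\leqslant\ell\leqslant t/j$ for all standard $j\geqslant1$. Then $\mu_{t,t+\ell}$ is carried by $O_t$ and is $G_t$-invariant. It therefore equals $\nu_t$.

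Now consider a regime with constant value $(E,G)$, and let $dg$ be the normalized Haar measure of $G$. The map $\pi\colon a\mapsto\int_G\chi(gP_Ea)\,dg$ is polynomial, and it is $G$-invariant on $E$. For $s$ in the regime,
$$
p(s)=\pi(x_s)\approx\pi(F^{\lfloor s\rfloor}0).\tag{2.7}
$$
If $(s,s')$ is a long pair in the regime, then $k_{s'}\ll s'-s$. Hence $\mu_{s,s'}$ is carried by $K_{s'}$, and it is $G$-invariant. Consequently,
$$
\bar p(s,s')=\int\pi\,d\mu_{s,s'}\approx\frac1{s'-s}\sum_{s\leqslant k<s'}\pi(F^k0).\tag{2.8}
$$

2: By (2.5) and (2.7), the internal function $r\mapsto\pi(F^{\lfloor rt\rfloor}0)$ takes infinitely close values at infinitely close points of ${}^*[a,b]$. It is therefore uniformly infinitely close to a standard continuous function, which is $r\mapsto p(rt)$ on $[a,b]$. The integral formula follows from (2.8).

3: Combine (2.7) and (2.8).

4: Let $w$ be the least integer $k\in[u,v]$ such that $\|\pi(F^k0)-\pi(F^{\lfloor u\rfloor}0)\|\geqslant\delta$, and let $w=v$ if there is none. In the first case $p(w)=p(w-1)$ by (2.5), so that $\|p(w)-p(u)\|=\delta$.

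5: There is nothing to prove if $E$ is a point. Otherwise, $K_v$ contains a ball of $E$, with center $c$ and radius $\rho>0$. For $k\ll v$, let $g_k\in G$ be induced by $S_k$ on $K_v$. For $\lfloor u\rfloor\leqslant k\ll v$ we have $x_k\in E$, and we set $\xi_k=g_k^{-1}x_k$. For such indices $k\leqslant l$,
$$
(\forall z\in K_v)\quad\|\xi_l-z\|=\|S_l0-S_lz\|\leqslant\|S_k0-S_kz\|=\|\xi_k-z\|.
$$
If $\xi_k\ne\xi_l$, the choice $z=c+\rho(\xi_k-\xi_l)/\|\xi_k-\xi_l\|$ yields
$$
2\rho\|\xi_l-\xi_k\|\leqslant\|\xi_k-c\|^2-\|\xi_l-c\|^2.
$$
Thus $(\xi_k)$ is bounded and has bounded variation. Since $p(k)=\pi(\xi_k)$ and $\pi$ is Lipschitz on bounded sets, the claim follows. $\square$

The measures $\nu_t$ may jump from one regime to the next, because a new rotation can spread them over a larger set. The next lemma shows that no point of the supports is lost in this process.

Call $L$ a *cut* if it is a proper initial segment of ${}^*[0,+\infty[$ which contains $1$ and is closed under addition. The family $(x_k)_{k\in L\cap{}^*\mathbb N}$ is a net in $B$. We denote by $\Omega_L$ its set of cluster points, which is nonempty and compact.

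**Lemma 2.4.** *Let $L$ be a cut, let $z\in\Omega_L$, and let $\delta>0$. There is $t_0\in\mathbb T\smallsetminus L$ such that $d_{O_t}(z)\leqslant3\delta$ for every $t\in\mathbb T\smallsetminus L$ with $t\leqslant t_0$.*

*Proof.* By compactness, there is $k_0\in L$ such that $d_{\Omega_L}(x_k)<\delta$ for all $k\in L$ with $k\geqslant k_0$. Hence the internal set $\{k\geqslant k_0\mid d_{\Omega_L}(F^k0)\geqslant2\delta\}$ does not meet $L$. Let $t_0$ be half its least element, or any element of $\mathbb T\smallsetminus L$ if it is empty. Then $t_0\notin L$.

Let $t\in\mathbb T\smallsetminus L$ with $t\leqslant t_0$. There is $z'\in\Omega_L$ such that $\|x_t-z'\|\leqslant2\delta$. Choose $k\leqslant l$ in $L$ with $\|x_k-z'\|\leqslant\delta/2$ and $\|x_l-z\|\leqslant\delta/2$. Since $L$ is closed under addition, $l-k\ll t$. Therefore $S_{l-k}x_t\in O_t$, and
$$
\|S_{l-k}x_t-z\|\leqslant\|x_t-x_k\|+\|x_l-z\|\leqslant3\delta.\qquad\square
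$$

### 2.3 Comparison of the two orbits

We synchronize the two orbits by means of $\sigma$. Let $O'_t$, $\nu'_t$, $p'(t)$, and $\bar p'(u,v)$ be the objects (2.4)–(2.6) attached to $F'$ at the times $\sigma t$ and $(\sigma u,\sigma v)$.

The map $\sigma$ preserves $\mathbb T$, the order, and the relation $\ll$. Hence (2.5) and Lemma 2.3(2)–(5) hold for the primed objects, on the preimages under $\sigma$ of the regimes of $F'$. For item 2, note that $\sigma(rt)-r\sigma t\ll\sigma t$ for real $r$, by (2.3). Taking a common refinement, we partition $\mathbb T$ into intervals
$$
\mathcal I_1<\cdots<\mathcal I_\kappa,
$$
each of which is a union of $\asymp$-classes and lies in one unprimed and one primed regime. This partition does not depend on $N$.

Let $\beta$ be the bilinear form defined by
$$
\beta\big(\chi(a),\chi(b)\big)=\big(1-\|a-b\|^2/4\big)^N.\tag{2.9}
$$
Since $F$ is nonexpansive,
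$$
(\forall a,b\in{}^*B)\quad\beta\big(\chi(Fa),\chi(Fb)\big)\geqslant\beta\big(\chi(a),\chi(b)\big).\tag{2.10}
$$
The kernel (2.9) has finite rank. This will allow us to sum (2.10) along both orbits, although $\sigma$ need not commute with hyperfinite sums.

**Lemma 2.5.** *For every long pair $(u,v)$,*
$$
\beta\big(p(v)-p(u),\bar p'(u,v)\big)+\beta\big(\bar p(u,v),p'(v)-p'(u)\big)\geqslant0.\tag{2.11}
$$

*Proof.* Let $\ell_u$ and $\ell_v$ be given by Lemma 2.3(1) at $u$ and $v$. Let $\alpha_u$ and $\alpha_v$ be the uniform probability distributions on the integers of $[u,u+\ell_u[$ and of $[v,v+\ell_v[$. Set $w_k=\sum_{l\leqslant k}(\alpha_u(l)-\alpha_v(l))$. Since $\ell_u+\ell_v\ll v-u$, we have $0\leqslant w_k\leqslant1$. Moreover, $w$ differs from the indicator of $[u,v[$ at no more than $\ell_u+\ell_v$ integers. Put
$$
(M,M+\Delta)=\sum_kw_k\big(\chi(F^k0),\chi(F^{k+1}0)\big).
$$
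Summation by parts gives $\Delta=\sum_k(\alpha_v(k)-\alpha_u(k))\chi(F^k0)$. Therefore
$$
M/(v-u)\approx\bar p(u,v)\quad\text{and}\quad\Delta\approx p(v)-p(u).\tag{2.12}
$$
By the transfer of Carathéodory's theorem, $(M,M+\Delta)$ is a combination of a *standard finite* number of vectors $(\chi(a),\chi(Fa))$ with $a\in{}^*B$, the coefficients being nonnegative elements of ${}^*\mathbb R$.

Carry out the same construction for $F'$ and $(\sigma u,\sigma v)$, and apply $\sigma^{-1}$ to the resulting finite combination. By (2.2), we obtain a finite nonnegative combination $(M',M'+\Delta')$ of vectors $(\chi(b),\chi(Fb))$ with $b\in{}^*B$. By (2.3),
$$
M'/(v-u)\approx\bar p'(u,v)\quad\text{and}\quad\Delta'\approx p'(v)-p'(u).\tag{2.13}
$$
Now (2.10) and bilinearity give $\beta(M+\Delta,M'+\Delta')\geqslant\beta(M,M')$, that is,
$$
\beta(\Delta,M')+\beta(M,\Delta')+\beta(\Delta,\Delta')\geqslant0.
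$$
Divide by the infinite number $v-u$ and take standard parts. $\square$

**Lemma 2.6.** *The function $t\mapsto\operatorname{dist}(O_t,O'_t)=\min\{\|a-b\|\mid a\in O_t,\ b\in O'_t\}$ is nonincreasing on each of the intervals $\mathcal I_1,\dots,\mathcal I_\kappa$.*

*Proof.* Set
$$
\phi(t)=\beta\big(p(t),p'(t)\big)=\iint\big(1-\|a-b\|^2/4\big)^N\,d\nu_t(a)\,d\nu_t'(b).
$$
As $N\to+\infty$, $\phi(t)^{1/N}$ tends to $1-\operatorname{dist}(O_t,O'_t)^2/4$. It therefore suffices to show, for fixed $N$ and for $u<v$ in the same interval, that $\phi(u)\leqslant\phi(v)$.

*Case 1: $u\asymp v$.* For real $r,h>0$, set
$$
\Phi_h(r)=\beta\bigg(\frac1h\int_r^{r+h}p(su)\,ds,\ \frac1h\int_r^{r+h}p'(su)\,ds\bigg).
$$
By Lemma 2.3(2), $\Phi_h$ is differentiable, and $h\,d\Phi_h/dr$ is the left-hand side of (2.11) for the long pair $(ru,(r+h)u)$. So $\Phi_h$ is nondecreasing. Letting $h\to0$, we find that $r\mapsto\phi(ru)$ is nondecreasing. By (2.5), $\phi(v)=\phi(ru)$ for $r=\operatorname{st}(v/u)\geqslant1$.

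*Case 2: $u\ll v$.* Let $V$ be the sum of the total variations of $p$ and $p'$ on $\{s\mid u\leqslant s\ll v\}$. It is finite by Lemma 2.3(5). Fix $\delta>0$ and set $t_0=u$. As long as $t_j\ll v$, apply Lemma 2.3(4) to $p$ and to $p'$ on $[t_j,v]$, and let $t_{j+1}$ be the smaller of the two resulting times.

If $t_{j+1}<v$, one of $p$ and $p'$ changes by exactly $\delta$ between $t_j$ and $t_{j+1}$. Hence the construction stops after $J\leqslant1+V/\delta$ steps, with $t_J\asymp v$. Each pair $(t_j,t_{j+1})$ is long: this follows from (2.5) if $t_{j+1}<v$, and from $t_j\ll v$ otherwise.

Write $p_j=p(t_j)$ and $\bar p_j=\bar p(t_j,t_{j+1})$, and likewise with primes. Then
$$
\begin{aligned}
\phi(t_{j+1})-\phi(t_j)={}&\beta(p_{j+1}-p_j,\bar p_j')+\beta(\bar p_j,p'_{j+1}-p'_j)\\
&+\beta(p_{j+1}-p_j,p'_{j+1}-\bar p'_j)+\beta(p_j-\bar p_j,p'_{j+1}-p'_j).
\end{aligned}
$$
The first two terms have a nonnegative sum by Lemma 2.5. By Lemma 2.3(3), the last two have a sum at least $-3\|\beta\|\delta^2$. Using Case 1 between $t_J$ and $v$, we obtain
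$$
\phi(v)\geqslant\phi(t_J)\geqslant\phi(u)-3\|\beta\|(\delta^2+V\delta).
$$
It remains to let $\delta\to0$. $\square$

*Proof of Theorem 2.1.* We show by induction on $j$ that
$$
(\forall t\in\mathcal I_j)\quad O_t\cap O'_t\neq\varnothing.\tag{2.14}
$$
Let $L$ be the cut formed by the finite nonnegative numbers together with $\mathcal I_1,\dots,\mathcal I_{j-1}$. Let $\Omega'_{\sigma L}$ be the cluster set of the orbit of $F'$ along the cut $\sigma L$. We claim that there is a point $z\in\Omega_L\cap\Omega'_{\sigma L}$.

If $j=1$, this holds because $F'^k0=\sigma F^k0\approx F^k0$ for standard $k$. If $j>1$, choose $z_t\in O_t\cap O'_t$ for $t\in\mathcal I_{j-1}$. By (2.4), any cluster point of the net $(z_t)_{t\in\mathcal I_{j-1}}$ will do.

Apply Lemma 2.4 to $(F,L)$ and to $(F',\sigma L)$. For every $\delta>0$, we get $\operatorname{dist}(O_t,O'_t)\leqslant6\delta$ on a nonempty initial part of $\mathcal I_j$. By Lemma 2.6, the same bound holds on all of $\mathcal I_j$. This proves (2.14).

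By the transfer of (2.1), we can now choose $t\in\mathbb T$ so large that
$$
(\forall k\geqslant t/2)\;\;P_{\operatorname{Fix}F}F^k0\approx Q_F0\quad\text{and}\quad(\forall l\geqslant\sigma t/2)\;\;P_{\operatorname{Fix}F'}F'^l0\approx Q_{F'}0.
$$
Take $z\in O_t\cap O'_t$. Then $z\approx F^k0$ and $\sigma z\approx z\approx F'^l0$ for some such $k$ and $l$. The projector onto the fixed point set is defined by an $\mathcal L$-formula, so $\sigma\circ P_{\operatorname{Fix}F}=P_{\operatorname{Fix}F'}\circ\sigma$. Hence
$$
Q_F0\approx P_{\operatorname{Fix}F}z\approx\sigma P_{\operatorname{Fix}F}z=P_{\operatorname{Fix}F'}\sigma z\approx Q_{F'}0,
$$
which contradicts (2.2). $\square$

## 3 Convergence of limits in definable families

### 3.1 Dependence of ergodic limits on parameters

A family of operators $(F_\lambda)_{\lambda\in\Lambda}$, with $\Lambda\subset\mathbb R^q$, is *definable* if the set $\{(\lambda,x,x')\mid(x,x')\in\operatorname{gra}F_\lambda\}$ is. For a maximally monotone operator $A$ with $\operatorname{zer}A\neq\varnothing$ and for $y\in\overline{\operatorname{dom}}\,A$, let $t\mapsto S(t)y$ be the trajectory of $x'(t)\in-Ax(t)$ issued from $y$. Its ergodic limit $\lim_{t\to+\infty}t^{-1}\int_0^tS(s)y\,ds$ exists and is a zero of $A$ [2].

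**Assumption 3.1.** A structure is fixed, and one of the following holds.

1. $(F_\lambda)_{\lambda\in\Lambda}$ is a definable family of nonexpansive self-maps of closed convex sets $D_\lambda\subset\mathbb R^n$, and $Z_\lambda=\operatorname{Fix}F_\lambda\neq\varnothing$.
2. $(A_\lambda)_{\lambda\in\Lambda}$ is a definable family of maximally monotone operators on $\mathbb R^n$, $D_\lambda=\overline{\operatorname{dom}}\,A_\lambda$, and $Z_\lambda=\operatorname{zer}A_\lambda\neq\varnothing$.

In both cases, $Q_\lambda y\in Z_\lambda$ denotes the ergodic limit issued from $y\in D_\lambda$.

**Theorem 3.2.** *Suppose that Assumption 3.1 holds, and let $\tau>0$. There is a definable map $c$, with values in a finite subset of $\mathbb R^n$ which depends only on $n$ and $\tau$, such that*
$$
(\forall\lambda\in\Lambda)(\forall y\in D_\lambda)\quad\big\|Q_\lambda y-y-d_{Z_\lambda}(y)\,c(\lambda,y)\big\|\leqslant\tau\,d_{Z_\lambda}(y).\tag{3.1}
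$$

*Proof.* Write $d=d_{Z_\lambda}(y)$. If $d=0$, then $Q_\lambda y=y$, and we set $c(\lambda,y)=0$. Assume henceforth that $d>0$.

*Discrete time.* The orbit of $y$ remains within distance $2d$ of $y$. Hence the nonexpansive operator
$$
F_{\lambda,y}\colon\mathbb R^n\to B\colon a\mapsto P_B\bigg(\frac{F_\lambda P_{D_\lambda}(y+2da)-y}{2d}\bigg)
$$
satisfies $F_\lambda^ky=y+2dF_{\lambda,y}^k0$, and so $Q_\lambda y=y+2dQ_{F_{\lambda,y}}0$.

Let $\Theta$ be given by Theorem 2.1 for $\tau/2$. For each assignment of truth values to $\Theta$ which is realized by a nonexpansive operator $F\colon\mathbb R^n\to B$, choose one such $F$. Set $c(\lambda,y)=2Q_F0$ when $F_{\lambda,y}$ realizes that assignment. Since the family $(F_{\lambda,y})$ is definable, this is a definable condition on $(\lambda,y)$, and (3.1) follows.

*Continuous time.* Write $A=A_\lambda$ and $\bar z=Q_\lambda y$. We first show that
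$$
Q_{J_{hA}}y\to\bar z\quad\text{as}\quad h\downarrow0.\tag{3.2}
$$
Let $z$ be a point of the $\omega$-limit set of the trajectory, and let $W$ be the convex hull of that set. The map $Q_\lambda$ is nonexpansive and constant along trajectories, so $Q_\lambda z=\bar z$.

The semigroup acts on $W$ by affine isometries [14]. Thus $\bar z\in W$, and there is a skew-symmetric operator $M$ on the span of $W-\bar z$ such that $S(t)x=\bar z+e^{tM}(x-\bar z)$ for $x\in W$. Differentiating gives $-M(x-\bar z)\in Ax$ on $W$. Consequently,
$$
(\forall x\in W)\quad J_{hA}x=\bar z+(\mathrm{Id}-hM)^{-1}(x-\bar z)=\int_0^{+\infty}e^{-s}S(hs)x\,ds\in W.
$$
The identity $Q_\lambda z=\bar z$ means that $z-\bar z\perp\ker M$. Hence $J_{hA}^kz\to\bar z$ as $k\to+\infty$. By the exponential formula [10], for every $t>0$,
$$
\|Q_{J_{hA}}y-\bar z\|\leqslant\big\|J_{hA}^{\lfloor t/h\rfloor}y-z\big\|\to\|S(t)y-z\|\quad\text{as}\quad h\downarrow0.
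$$
The last quantity can be made arbitrarily small, which proves (3.2).

Now apply the discrete case to the definable family $(J_{hA_\lambda})_{\lambda\in\Lambda,\,h>0}$, whose fixed point sets are the sets $Z_\lambda$. This gives a finite-valued map $c(\lambda,h,y)$. Let $c(\lambda,y)$ be the lexicographically least value that it takes for arbitrarily small $h$. This map is definable, and it satisfies (3.1) by (3.2). $\square$

**Corollary 3.3.** *Suppose that Assumption 3.1 holds in an o-minimal structure, with $\Lambda=\,]0,\eta[$. Let $y\in\bigcap_{\lambda\in\Lambda}D_\lambda$. Then exactly one of the following occurs as $\lambda\to0$.*

1. *$d_{Z_\lambda}(y)$ remains bounded and $Q_\lambda y$ converges.*
2. *$d_{Z_\lambda}(y)\to+\infty$ and $Q_\lambda y/\|Q_\lambda y\|$ converges.*

*Proof.* The definable function $d(\lambda)=d_{Z_\lambda}(y)$ has a limit in $[0,+\infty]$. Near $0$ it is either identically zero, in which case $Q_\lambda y=y$, or positive. Suppose the latter. For each $\tau$, the finite-valued definable map $c(\cdot,y)$ is constant near $0$. By (3.1), $(Q_\lambda y-y)/d(\lambda)$ therefore satisfies the Cauchy criterion as $\lambda\to0$. Its norm is at least $1$, so its limit is nonzero. Both assertions follow. $\square$

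The next example shows that the approximation in Theorem 3.2 cannot be replaced by exact definability, and that nonexpansiveness cannot be relaxed, even asymptotically.

**Example 3.4.**

1. For $\varepsilon\in\,]0,1[$, define a nonexpansive operator on $\mathbb R$ by $F_\varepsilon x=x$ if $x\leqslant0$, $F_\varepsilon x=-x$ if $0\leqslant x\leqslant\varepsilon/2$, and $F_\varepsilon x=x-\varepsilon$ if $x\geqslant\varepsilon/2$. This family is semialgebraic, and $Q_{F_\varepsilon}1=-d_{\varepsilon\mathbb Z}(1)$. The latter function of $\varepsilon$ has infinitely many isolated zeros, so it is definable in no o-minimal structure.

2. Let $U$ be the closed unit disc of $\mathbb C$. On $[0,1]\times U$, consider the semialgebraic family of $(1+2\varepsilon)$-Lipschitz self-maps
$$
F_\varepsilon(s,z)=\Big(\max\{s-\varepsilon^2,0\},\ \frac{1+\mathrm i\varepsilon s}{1-\mathrm i\varepsilon s}\,z\Big).
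$$
The orbit of $(1,1)$ stops at $(0,e^{\mathrm i\vartheta(\varepsilon)})$, where $\vartheta(\varepsilon)=2\sum_{k\in\mathbb N}\arctan(\varepsilon\max\{1-k\varepsilon^2,0\})$. The function $\vartheta$ is continuous and tends to $+\infty$ as $\varepsilon\to0$. Hence these limits cluster on a whole circle.

Corollary 3.3 applies to any algorithm that iterates a definable nonexpansive operator. We give one illustration.

**Example 3.5.** Let $A_1$ and $A_2$ be maximally monotone operators on $\mathbb R^n$, definable in an o-minimal structure, with $\operatorname{zer}(A_1+A_2)\neq\varnothing$. The Douglas–Rachford method iterates
$$
F_\gamma=J_{\gamma A_1}(2J_{\gamma A_2}-\mathrm{Id})+\mathrm{Id}-J_{\gamma A_2}
$$
from a point $y$, and it selects the solution $x_\gamma=J_{\gamma A_2}Q_{F_\gamma}y$. If $u\in A_2x\cap(-A_1x)$, then $x+\gamma u\in\operatorname{Fix}F_\gamma$. So $Q_{F_\gamma}y$ converges as $\gamma\downarrow0$. The nonexpansive operators $J_{\gamma A_2}$ converge pointwise [10], and therefore $x_\gamma$ converges as well. No uniqueness of solutions is needed.

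### 3.2 Convergence of under-relaxed limit cycles

We now return to the iteration (1.2).

**Theorem 3.6.** *Suppose that Assumption 1.1 holds and that $T_1,\dots,T_m$ are definable in an o-minimal structure. Then the following are equivalent.*

1. *There are a sequence $\varepsilon_k\to0$ and a bounded sequence $(z_k)_{k\in\mathbb N}$ such that $z_k\in\operatorname{Fix}R^{\varepsilon_k}$.*
2. *For every $y_0\in D$, the limit cycle of (1.2) exists for all small $\varepsilon$, and there is $\overline x\in\operatorname{Fix}T$ such that*
$$
(\forall i\in\{1,\dots,m\})\quad x_i^\varepsilon\to\overline x\quad\text{as}\quad\varepsilon\to0.
$$

*These properties hold in each of the following cases: (a) some $T_i$ has bounded range; (b) the operators $T_i$ have a common fixed point; (c) $\operatorname{Fix}T$ is nonempty and bounded.*

*Proof.* We use the expansion of [4, Lemma 3.1], by which
$$
\frac{R^\varepsilon-\mathrm{Id}}{m\varepsilon}\to T-\mathrm{Id}\quad\text{uniformly on bounded subsets of }D.\tag{3.3}
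$$

Clearly 2 implies 1. Assume 1, and let $\rho=\sup_k\|z_k\|$. The set of $\varepsilon$ for which $R^\varepsilon$ has a fixed point of norm at most $\rho$ is definable and accumulates at $0$. It therefore contains an interval $]0,\eta[$. On this interval the limit cycles exist, and Corollary 3.3(1) shows that $x_m^\varepsilon=Q_{R^\varepsilon}y_0$ converges to some $\overline x\in D$. By (3.3), $T\overline x=\overline x$. With $x_0^\varepsilon=x_m^\varepsilon$, the relations
$$
x_i^\varepsilon=x_{i-1}^\varepsilon+\varepsilon(T_ix_{i-1}^\varepsilon-x_{i-1}^\varepsilon)
$$
give successively $x_i^\varepsilon\to\overline x$ for every $i$.

In case (a), property 1 follows from [4, Proposition 2.3]. In case (b) it is immediate.

In case (c), take $z\in\operatorname{Fix}T$ and a closed ball $C$ centered at $z$ whose interior contains $\operatorname{Fix}T$. By Brouwer's theorem, $P_CR^\varepsilon$ has a fixed point $z^\varepsilon$ in the invariant set $C\cap D$. If $R^\varepsilon z^\varepsilon\neq z^\varepsilon$, then $z^\varepsilon$ lies on the boundary of $C$, and $R^\varepsilon z^\varepsilon-z^\varepsilon$ is a positive multiple of $z^\varepsilon-z$.

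If this happened for arbitrarily small $\varepsilon$, (3.3) would give a point $x\in D$ on the boundary of $C$ such that $Tx-x=s(x-z)$ with $s\geqslant0$. The inequality $\|Tx-z\|\leqslant\|x-z\|$ forces $s=0$, which contradicts the choice of $C$. Thus 1 holds. $\square$

By the counterexample in [13], definability cannot be dropped from Theorem 3.6. Our last example shows that the slow rotations handled in Section 2 do occur in (1.2).

**Example 3.7.** Let $U$ be the closed unit disc of $\mathbb C$, let $a=1/25$, and let $D=U\times[-a,a]$. Set
$$
T_1(z,\theta)=(z,a),\qquad T_2(z,\theta)=(\varphi(\theta)z,-a),\qquad\varphi(\theta)=1-5\theta^4+\mathrm i\theta^3.
$$
On $[-a,a]$ we have $|\varphi|^2+|\varphi'|^2=1-\theta^4+401\theta^6+25\theta^8\leqslant1$. So both polynomial operators are nonexpansive self-maps of $D$. Here $\operatorname{Fix}T=U\times\{0\}$, whereas $\operatorname{Fix}R^\varepsilon$ is a singleton. The uniqueness and stability hypotheses of [4] thus both fail.

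Start from $y_0=(1,0)$. Each sweep multiplies $z$ by $1-5\varepsilon\theta^4+\mathrm i\varepsilon\theta^3$, for some $\theta\in[\varepsilon a/2,\varepsilon a]$. It moves $z$ by at least $\varepsilon\theta^3|z|$ and reduces $|z|$ by at most $5\varepsilon\theta^4|z|$. Since $|z|$ decreases from $1$ to $0$, the orbit has length at least $1/(5\varepsilon a)=5/\varepsilon$.

**Remark 3.8.** The proof of Theorem 2.1 gives no bound on the size of $\Theta$, and hence no rate of convergence in Theorem 3.6. It relies on finite dimensionality in Lemmas 2.2, 2.3, and 2.5, and on the Euclidean norm, notably in (2.9). We do not know whether Corollary 3.3 extends to averaged operators for other norms on $\mathbb R^n$.
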